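\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainclly}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SL}{{\mathcal L}}
\newcommand{\SM}{{\mathcal M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}

\numberwithin{equation}{section}

\title[Entropy Flexibility for Suspension Flows]{A Short Proof of Entropy Flexibility for Suspension Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

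\begin{abstract}
Arbieto, Oprocha and Rego [arXiv:2507.11048] showed that a suspension flow over a shift of finite type, with any continuous roof function, attains every intermediate value of entropy on a strictly ergodic subsystem. We give a short proof of this theorem in its full generality. We run Grillenberger's permutation construction and keep, at each step, a smallest set of words satisfying one fixed inequality. Only textbook results of ergodic theory are used.
\end{abstract}

\maketitle

\section{Introduction}

A system with positive entropy may or may not contain simpler systems of every smaller entropy. For invariant measures, this question goes back to Katok \cite{Ka}. His horseshoes show that a $C^{1+\alpha}$ surface diffeomorphism $f$ has the \emph{intermediate entropy property}: each number in $[0,h_{top}(f))$ is the entropy of an ergodic measure. For invariant sets, minimal systems of positive entropy show that the answer can be negative. Arbieto, Oprocha and Rego \cite{AOR} combined the two questions in the following notion.

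\begin{definition}
A flow $\phi$ has \emph{entropy flexibility} if each $c\in[0,h_{top}(\phi))$ is both the entropy of an ergodic measure of $\phi$ and the topological entropy of a compact $\phi$-invariant set.
\end{definition}

The basic case is that of a suspension flow over a shift of finite type $(\Si,\si)$ with a roof function $\rho$. By Abramov's formula, an invariant measure $\nu$ of the shift lifts to a measure of entropy $h_\nu(\si)/\int\rho\,d\nu$. Thus one has to reach an exact value of a quotient whose numerator and denominator both change with the subsystem. Li, Shi, Wang and Wang \cite{LSWW} obtained the intermediate entropy property for these flows. The purpose of this note is to give a short proof of the following stronger statement, which is the main theorem of \cite{AOR}.

\begin{mainthm}[Arbieto--Oprocha--Rego]\label{thm:main}
Let $(\Si,\si)$ be a shift of finite type, let $\rho\colon\Si\to(0,\infty)$ be continuous, and let $\phi$ be the associated suspension flow. For every $0\le c<h_{top}(\phi)$ there is a compact $\phi$-invariant set $\Gamma_c$ such that:
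\begin{enumerate}
\item $\phi|_{\Gamma_c}$ is strictly ergodic;
\item $h_{top}(\phi|_{\Gamma_c})=c$.
\end{enumerate}
The unique invariant measure on $\Gamma_c$ is ergodic and has entropy $c$, so $\phi$ has entropy flexibility.
\end{mainthm}

We know of two earlier routes to this theorem. The proof in \cite{AOR} builds a decreasing sequence of shifts of finite type. Each step calls on an approximation theorem of Li and Oprocha \cite{LO}, joins separated orbit segments by shadowing, and inserts a marker word to make the resulting renewal system uniquely decipherable. Two sequences of tolerances control the entropy, the integral of the roof and the set of invariant measures. More recently, Hou, Lin, Tian, Yuan and Zhao \cite{HLTYZ} constructed strictly ergodic subsystems on which the entropy and the integral of a continuous function are prescribed separately. Their result is more general than Theorem~\ref{thm:main}, which can be deduced from it by Abramov's formula. Their proof first establishes a multi-horseshoe approximation theorem and then uses it to build nested horseshoes whose sets of invariant measures shrink to a point.

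Our proof approximates a measure only once, to obtain a first set of words. The rest is counting. For a set $W$ of words of equal length, let $M(W)$ be the largest Birkhoff sum of $c\rho$ along a word of $W$, and consider the inequality
\[
\log\#W\ \ge\ M(W)+2 .
\]
It survives when $W$ is replaced by the set of all concatenations that use each word of $W$ exactly once. A smallest subset of these concatenations that still satisfies it does so with equality, up to an error less than $1$. We repeat these two operations. The permutations force unique ergodicity. The lengths of the words tend to infinity while the error stays bounded, so in the limit $h_\nu(\si)=c\int\rho\,d\nu$ exactly. No markers, tolerances or approximation theorems enter the induction, and neither $c=0$ nor a non-transitive shift needs separate treatment.

\begin{remark}
The use of permutations to build strictly ergodic subshifts is due to Grillenberger \cite{Gr}, who realized every intermediate entropy inside a full shift; see Drewlo \cite{Dr} for a recent Toeplitz version. Lemma~\ref{lem:perm} is in substance Grillenberger's, and we prove it in the form we need. Claim~\ref{cl:start} is the familiar symbolic form of Katok's horseshoe argument \cite{Ka}. The reduction to the base is the one used in \cite{AOR}, and discarding words is a standard way to lower entropy. What we add is the selection rule given by the inequality above, which adjusts the entropy and the integral of the roof together.
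\end{remark}

As in \cite{AOR}, the theorem passes to flows whose entropy is approximated by symbolic subsystems, such as horseshoes.

\begin{mainclly}\label{cor:factor}
Let $\theta$ be a continuous flow on a compact metric space. Suppose that there are compact invariant sets $K_n$ with $h_{top}(\theta|_{K_n})\to h_{top}(\theta)$, and that each $\theta|_{K_n}$ is a finite-to-one factor of a suspension flow over a shift of finite type. Then every $c\in[0,h_{top}(\theta))$ is the topological entropy of a strictly ergodic subsystem of $\theta$.
\end{mainclly}

Section~\ref{sec:prelim} fixes the notation and states the classical results we use. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:app} that of Corollary~\ref{cor:factor}.

\section{Preliminaries}\label{sec:prelim}

All measures are Borel probability measures, and logarithms are natural. A homeomorphism or a flow on a compact metric space is \emph{strictly ergodic} if it is minimal and has exactly one invariant measure. That measure is then ergodic and, by the variational principle, its entropy equals the topological entropy.

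\subsection{Symbolic Dynamics}
Every shift of finite type is conjugate to a vertex shift, and a conjugacy carries roof functions and suspension flows with it. So we assume throughout that
\[
\Si=\{x\in\{1,\dots,d\}^{\Z}: A_{x_ix_{i+1}}=1\text{ for all }i\in\Z\},
\]
where $A$ is a matrix of zeros and ones, not necessarily irreducible. The map $\si$ is the left shift. We write $x_{[0,\ell)}=x_0\cdots x_{\ell-1}$. For a word $w$ of length $\ell$, let $[w]=\{x\in\Si:x_{[0,\ell)}=w\}$, and for a set $W$ of such words let $[W]=\bigcup_{w\in W}[w]$.

A \emph{subshift} is a nonempty compact set $Y\subset\Si$ with $\si(Y)=Y$. Every subshift contains a minimal one. If $\SL_\ell(Y)$ denotes the set of words of length $\ell$ that occur in $Y$, then
\[
h_{top}(Y)=\lim_{\ell\to\infty}\frac1\ell\log\#\SL_\ell(Y).
\]

For a continuous function $g\colon\Si\to\R$, put $S_\ell g=\sum_{j=0}^{\ell-1}g\circ\si^j$ and
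\[
V_\ell(g)=\max\{|S_\ell g(x)-S_\ell g(y)|: x,y\in\Si,\ x_{[0,\ell)}=y_{[0,\ell)}\}.
\]
Given $\eps>0$, there is $r$ such that $|g(x)-g(y)|\le\eps$ whenever $x$ and $y$ agree on $[-r,r]$. Then $V_\ell(g)\le\eps\ell+4r\|g\|_\infty$ for all $\ell$. Hence
\begin{equation}\label{eq:var}
V_\ell(g)/\ell\longrightarrow0.
\end{equation}

\subsection{Ergodic Theory}
Let $\SM^e_\si(Y)$ be the set of ergodic invariant measures on a subshift $Y$. For $\mu\in\SM^e_\si(\Si)$ we use the following facts; see \cite{DGS,Wa}.
\begin{itemize}
\item \emph{Birkhoff's theorem}: $S_\ell g/\ell\to\int g\,d\mu$ almost everywhere, for each integrable $g$. Consequently, for each Borel set $B$, the Ces\`aro averages of the sequence $\mu(B\cap\si^{-\ell}B)$ converge to $\mu(B)^2$.
\item \emph{The Shannon--McMillan--Breiman theorem}: $-\frac1\ell\log\mu([x_{[0,\ell)}])\to h_\mu(\si)$ for almost every $x$.
\end{itemize}

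\subsection{Suspension Flows}
The \emph{suspension flow} with continuous roof $\rho>0$ is the flow $\phi_t(x,s)=(x,s+t)$ on the quotient of $\Si\times\R$ by $(x,s+\rho(x))\sim(\si x,s)$. The entropies of a flow are those of its time-one map.

For a subshift $Y$, let $\hat Y$ be the image of $Y\times\R$ in the quotient. It is compact and $\phi$-invariant. If $Y$ is minimal, then so is $\hat Y$, because a nonempty closed invariant subset of $\hat Y$ meets $Y\times\{0\}$ in a subshift. Normalizing the product with Lebesgue measure gives a bijection $\mu\mapsto\hat\mu$ from the invariant measures of $Y$ to those of $\hat Y$. It preserves ergodicity and satisfies Abramov's formula $h_{\hat\mu}(\phi)=h_\mu(\si)/\int\rho\,d\mu$; see \cite{Ab,FH}. The variational principle for flows therefore reads
\begin{equation}\label{eq:abramov}
h_{top}(\phi|_{\hat Y})=\sup\left\{\frac{h_\mu(\si)}{\int\rho\,d\mu}:\mu\in\SM^e_\si(Y)\right\}.
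\end{equation}

\section{Entropy Flexibility via Permutations}\label{sec:proof}

\subsection{A Preliminary Result}
A \emph{code of length $\ell\ge1$} is a nonempty set $W$ of words of length $\ell$ all of whose bi-infinite concatenations belong to $\Si$. These concatenations, with all their shifts, form a subshift $X(W)$. For a continuous function $g\colon\Si\to\R$, put
\[
M_g(W)=\max\{S_\ell g(x):x\in[W]\}.
\]
If $\#W=N$, define
\[
\Pi(W)=\{w_1w_2\cdots w_N:\ \{w_1,\dots,w_N\}=W\}.
\]
Since the words of $W$ have equal length, $\Pi(W)$ has exactly $N!$ elements. Every nonempty $W'\subset\Pi(W)$ is a code of length $N\ell$, and $X(W')\subset X(W)$.

\begin{lemma}\label{lem:perm}
For $n\ge0$, let $W_n$ be a code of length $\ell_n$ with $N_n\ge2$ words, and suppose that $W_{n+1}\subset\Pi(W_n)$. Then there is a strictly ergodic subshift $Y\subset\Si$, with invariant measure $\nu$, such that
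\[
h_{top}(Y)=\lim_{n\to\infty}\frac{\log N_n}{\ell_n}
\qquad\text{and}\qquad
\int g\,d\nu=\lim_{n\to\infty}\frac{M_g(W_n)}{\ell_n}
\]
for every continuous $g\colon\Si\to\R$.
\end{lemma}

\begin{proof}
Note that $\ell_{n+1}=N_n\ell_n\to\infty$. The subshifts $X(W_n)$ decrease, so their intersection is a subshift. Let $Y$ be any minimal subshift of it.

Each point of $Y$ contains a word of $W_{n+1}$, and hence every word of $W_n$. Thus $N_n\le\#\SL_{\ell_n}(Y)$. On the other hand, a word of $Y$ of length $k\ell_n$ lies in a concatenation of $k+1$ words of $W_n$ and starts in the first of them, so $\#\SL_{k\ell_n}(Y)\le\ell_nN_n^{k+1}$. Letting $k\to\infty$, we get
\[
h_{top}(Y)\le\frac{\log N_n}{\ell_n}\le\frac{\log\#\SL_{\ell_n}(Y)}{\ell_n}.
\]
The right-hand side tends to $h_{top}(Y)$, which proves the first formula.

Now fix $g$ and $n$, and write $L=\ell_{n+1}$, $b=M_g(W_{n+1})/L$ and $v=V_{\ell_n}(g)/\ell_n$. For $x\in[W_{n+1}]$, the sum $S_Lg(x)$ splits into $N_n$ sums of length $\ell_n$, one for each word of $W_n$. Matching the sums that belong to the same word, we see that any two values of $S_Lg$ on $[W_{n+1}]$ differ by at most $N_nV_{\ell_n}(g)=Lv$. Hence
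\[
|S_Lg(x)-Lb|\le Lv\qquad\text{for all }x\in[W_{n+1}].
\]
For $y\in Y$ and $m\ge1$, the word $y_{[0,m)}$ consists of words of $W_{n+1}$ and fewer than $2L$ further symbols. As $|b|\le\|g\|_\infty$, it follows that
\[
|S_mg(y)-mb|\le mv+4L\|g\|_\infty .
\]
Let $\nu$ be any invariant measure on $Y$. Integrate, divide by $m$ and let $m\to\infty$ to obtain
\[
\left|\int g\,d\nu-\frac{M_g(W_{n+1})}{\ell_{n+1}}\right|\le\frac{V_{\ell_n}(g)}{\ell_n}.
\]
By \eqref{eq:var}, this proves the second formula. That formula determines $\nu$, so $Y$ is uniquely ergodic.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We deduce the theorem from a statement about the base.

\begin{theorem}\label{thm:base}
Let $\psi\colon\Si\to[0,\infty)$ be continuous, and suppose that $h_\mu(\si)>\int\psi\,d\mu$ for some $\mu\in\SM^e_\si(\Si)$. Then there is a strictly ergodic subshift $Y\subset\Si$ whose invariant measure $\nu$ satisfies $h_\nu(\si)=\int\psi\,d\nu$.
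\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $c<h_{top}(\phi)$, formula \eqref{eq:abramov} for $\Si$ gives an ergodic measure $\mu$ with $h_\mu(\si)>c\int\rho\,d\mu$. Let $Y$ and $\nu$ be given by Theorem~\ref{thm:base} for $\psi=c\rho$, and put $\Gamma_c=\hat Y$. This set is minimal and its only invariant measure is $\hat\nu$. By \eqref{eq:abramov} and Abramov's formula,
\[
h_{top}(\phi|_{\Gamma_c})=h_{\hat\nu}(\phi)=\frac{h_\nu(\si)}{\int\rho\,d\nu}=c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
Write $M=M_\psi$, and call a code $W$ \emph{large} if
\[
\log\#W\ge M(W)+2 .
\]
Since $\psi\ge0$, a large code has at least $e^2>2$ words.

\begin{claim}\label{cl:start}
There is a large code.
\end{claim}

\begin{proof}
Choose $\alpha,\beta$ with $\int\psi\,d\mu<\alpha<\beta<h_\mu(\si)$, and a symbol $a$ with $p=\mu([a])>0$. Let $E_\ell$ be the set of points $x\in\Si$ such that
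\[
x_0=x_\ell=a,\qquad S_\ell\psi(x)\le\alpha\ell,\qquad \mu([x_{[0,\ell)}])\le e^{-\beta\ell}.
\]
The first condition holds with probability $\mu([a]\cap\si^{-\ell}[a])$, whose Ces\`aro averages tend to $p^2$. The other two hold with probability tending to $1$, by the theorems of Birkhoff and of Shannon--McMillan--Breiman. Hence $\mu(E_\ell)\ge p^2/2$ for infinitely many $\ell$.

For such an $\ell$, let $W=\{x_{[0,\ell)}:x\in E_\ell\}$. Every word of $W$ is admissible, begins with $a$ and can be followed by $a$, so $W$ is a code. Its cylinders cover $E_\ell$ and each has measure at most $e^{-\beta\ell}$. Each of them also contains a point of $E_\ell$. Therefore
\[
\log\#W\ge\beta\ell+\log(p^2/2)\qquad\text{and}\qquad M(W)\le\alpha\ell+V_\ell(\psi).
\]
By \eqref{eq:var}, $W$ is large once $\ell$ is big enough.
\end{proof}

\begin{claim}\label{cl:step}
If $W$ is a large code, then there is a large code $W'\subset\Pi(W)$ with $\log\#W'<M(W')+3$.
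\end{claim}

\begin{proof}
Let $N=\#W$. Splitting a Birkhoff sum into $N$ blocks gives $M(\Pi(W))\le N\,M(W)$. Since $e^N\ge N^N/N!$, we have
\[
\log N!\ \ge\ N(\log N-1)\ \ge\ N\,M(W)+N\ \ge\ M(\Pi(W))+2 .
\]
So $\Pi(W)$ is large. Let $W'$ be a large subset of $\Pi(W)$ with the fewest words. Removing one word from $W'$ leaves a code $W''$ that is not large, and hence
\[
\log\#W'<\log\#W''+1<M(W'')+3\le M(W')+3.\qedhere
\]
\end{proof}

Take $W_0$ from Claim~\ref{cl:start} and apply Claim~\ref{cl:step} repeatedly. This gives codes $W_n$ of lengths $\ell_n\to\infty$ with $W_{n+1}\subset\Pi(W_n)$ and
\[
2\le\log\#W_n-M(W_n)<3\qquad\text{for all }n\ge1 .
\]
Let $Y$ and $\nu$ be given by Lemma~\ref{lem:perm}. Dividing by $\ell_n$ and letting $n\to\infty$, we obtain $h_{top}(Y)=\int\psi\,d\nu$. Finally, $h_\nu(\si)=h_{top}(Y)$ because $Y$ is uniquely ergodic.
\end{proof}

\section{Applications to Other Flows}\label{sec:app}

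Here a \emph{factor map} is a continuous surjection $\pi$ with $\pi\circ\phi_t=\theta_t\circ\pi$ for all $t$. By a theorem of Bowen \cite[Theorem 17]{Bo}, a factor map between compact metric systems preserves topological entropy when its fibers are finite.

\begin{proof}[Proof of Corollary \ref{cor:factor}]
Choose $n$ with $h_{top}(\theta|_{K_n})>c$. Let $\pi$ be a finite-to-one factor map onto $\theta|_{K_n}$ from a suspension flow $\phi$ over a shift of finite type. Then $h_{top}(\phi)>c$, so Theorem~\ref{thm:main} provides a strictly ergodic set $\Gamma_c$ of entropy $c$. Minimality and unique ergodicity pass to factors, so $\pi(\Gamma_c)$ is strictly ergodic. Its entropy is $c$ by Bowen's theorem applied to $\pi|_{\Gamma_c}$.
\end{proof}

\begin{remark}
In \cite[Section 4]{AOR}, entropy flexibility is derived for star flows, asymptotically sectional-hyperbolic attracting sets and $C^1$-generic three-dimensional flows. In each case one first shows, by methods of smooth dynamics, that horseshoes approximate the topological entropy. We do not revisit that step. Once it is done, Corollary~\ref{cor:factor} gives the conclusion.
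\end{remark}

\end{document}
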